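\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title[Non-localization via Almost Orthogonality]{Non-localization of Graph Eigenfunctions via Almost Orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\em Abstract: } We give a short proof of the theorem of Brooks and Lindenstrauss that, on a regular graph with few short cycles, no small set carries $\epsilon$ of the $L^2$ mass of an eigenfunction. The proof rests on the product formula for Chebyshev polynomials and the Cauchy--Schwarz inequality, and it treats all eigenvalues alike.

\section{Introduction}

Large regular graphs with few short cycles serve as discrete models of negatively curved manifolds, whose eigenfunctions are expected to spread out \cite{RS}. Brooks and Lindenstrauss \cite{BL} proved a result in this direction that applies to every eigenfunction of such a graph: a set carrying a fixed share $\epsilon$ of the mass is exponentially large in the scale up to which cycles are rare. Ganguly and Srivastava \cite{GS} simplified the argument, improved the exponent from order $\epsilon^2$ to order $\epsilon$, and showed by examples that this order is correct. (They work with graphs of large girth, and remark that their method extends to the general setting.) The theorem has also been carried over to biregular graphs \cite{Pet}. In this note we give a simpler proof of the theorem of \cite{BL}, under its original hypothesis.

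Let $d\geq 2$, let $\mathcal{G}$ be a finite $d+1$-regular graph, and let $\pi:\mathcal{T}_{d+1}\to\mathcal{G}$ be its universal cover. All norms are taken with respect to counting measure. For $x\in\mathcal{G}$ with lift $\tilde{x}$, put
$$S_nf(x) = d^{-n/2}\sum_{\substack{y\in\mathcal{T}_{d+1}\\ \operatorname{dist}(\tilde{x},y)=n}} f(\pi y).$$
The operator $T=S_1$ is $d^{-1/2}$ times the adjacency operator, so it is self-adjoint and has the same eigenfunctions as the discrete Laplacian. The scarcity of short cycles is expressed by the condition
\begin{equation}\label{hypothesis}
\|S_n\|_{L^p(\mathcal{G})\to L^q(\mathcal{G})} \leq Cd^{-\alpha n} \quad\text{for } 0\leq n\leq N,
\end{equation}
where $C,\alpha>0$, $1\leq p<2$ and $\frac1p+\frac1q=1$. For instance, when $2N$ is less than the girth, (\ref{hypothesis}) holds with $p=1$, $C=1$ and $\alpha=1/2$.

\begin{Theorem}\label{main}
Suppose that $\mathcal{G}$ satisfies (\ref{hypothesis}), and let $\epsilon>0$. If $\phi$ is an eigenfunction with $\|\phi\|_2=1$, and $E\subset\mathcal{G}$ has $\sum_{x\in E}|\phi(x)|^2>\epsilon$, then
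$$|E|\gtrsim d^{\delta N}, \qquad \delta = 2^{-6}\frac{\alpha p}{2-p}\,\epsilon,$$
with an implied constant depending only on $d$, $C$, $\alpha$, $p$ and $\epsilon$.
\end{Theorem}

Since necessarily $\epsilon<1$, this contains the theorem of \cite{BL}, where $\delta=2^{-7}\frac{\alpha p}{2-p}\epsilon^2$. The linear dependence on $\epsilon$ is that of \cite{GS}; we have not tried to match their numerical constant.

The proofs in \cite{BL} and \cite{GS} construct, out of Fej\'er kernels, a polynomial in $T$ that is large at the given eigenvalue and at least $-1$ on the whole spectrum. Both properties must be checked separately inside and outside $[-2,2]$, and the polynomial is then applied to a spectral decomposition of $\phi1_E$. We avoid all of these steps. We let $\phi1_E$ evolve under the wave equation, and look at it at $M$ well-separated times. If $E$ is small, the resulting vectors are almost orthogonal. Each of them still correlates with $\phi$, and this forces the mass of $E$ to be $O(1/M)$. The only positivity we use is that of a norm.

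Several ingredients are borrowed. The wave propagator, and the use of its $L^p\to L^q$ norm together with H\"older's inequality, come from \cite{BL}; our Lemma~\ref{propagator} is a form of their Corollary~1, and, as in \cite{GS}, we obtain it by counting. Lemma~\ref{orthogonality} is a Bessel inequality. Its closest antecedent is the $TT^*$ argument by which Brooks and Le Masson \cite{BLM} bound $L^p$ norms of eigenfunctions. They too square a sum of Chebyshev polynomials, but they sum over consecutive even times and first project away the spectrum far from $[-2,2]$. Here we space the times apart and test against $\phi1_E$, so that no projection is needed. The choice between the times $n$ and $2n$ is the familiar device from the amplification method, as in \cite{IS}.

\section{Some Counting on the $d+1$-Regular Tree}

Define polynomials by $w_0(t)=2$, $w_1(t)=t$ and $w_{n+1}(t)=tw_n(t)-w_{n-1}(t)$. These are rescaled Chebyshev polynomials of the first kind. By induction $w_n(z+z^{-1})=z^n+z^{-n}$, and therefore
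\begin{equation}\label{product}
w_aw_b = w_{a+b}+w_{|a-b|}.
\end{equation}
The wave propagator at time $n$ is the self-adjoint operator $W_n=w_n(T)$.

\begin{Lemma}\label{propagator}
If (\ref{hypothesis}) holds with $\alpha\leq 1/2$, then for $1\leq n\leq N$,
$$\|W_n\|_{L^p\to L^q}\leq Cd(n+1)\,d^{-\alpha n}.$$
\end{Lemma}

{\em Proof:} For $n\geq -1$ let
$$B_n=\sum_{0\leq k\leq n/2}d^{-k}S_{n-2k},$$
so that $B_{-1}=0$ and $B_0=I$. Then $d^{n/2}B_nf(x)$ is the sum of $f\circ\pi$ over the set $D_n$ of vertices of the tree at distance $n,n-2,n-4,\ldots$ from $\tilde{x}$. For $n\geq0$, list the neighbors of the vertices of $D_n$, with multiplicity. Vertices at distance $n+1$ occur once and vertices of $D_{n-1}$ occur $d+1$ times, so the list consists of $D_{n+1}$ and $d$ further copies of $D_{n-1}$. After normalizing, this says that
$$B_nT=B_{n+1}+B_{n-1}.$$
Thus $B_n-B_{n-2}$ obeys the same recursion as $W_n$. It equals $T$ for $n=1$ and $T^2-2I$ for $n=2$, so
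$$W_n=B_n-B_{n-2}\qquad (n\geq 1).$$
Written out in terms of the $S_j$, the right side has at most $n+1$ terms. By (\ref{hypothesis}) and $\alpha\leq 1/2$, each has norm at most $Cd^{-\alpha(n-2)}\leq Cd\cdot d^{-\alpha n}$. $\Box$

\section{The Almost-Orthogonality Estimate}

The next lemma uses nothing about $T$ except that it is self-adjoint.

\begin{Lemma}\label{orthogonality}
Let $T\phi=\lambda\phi$ with $\|\phi\|_2=1$. For all $f\in L^2(\mathcal{G})$ and all positive integers $m$ and $M$,
$$|\langle f,\phi\rangle|^2\leq \frac{2}{M}\|f\|_2^2+2\max_{m\leq n\leq 8Mm}|\langle W_nf,f\rangle|.$$
\end{Lemma}

{\em Proof:} By (\ref{product}) we have $w_{2n}=w_n^2-2$, so the real numbers $w_n(\lambda)$ and $w_{2n}(\lambda)$ cannot both lie in $(-1,1)$. Hence for $j=1,\ldots,M$ we can choose a time $n_j\in\{(2j-1)m,\ 2(2j-1)m\}$ and a sign $s_j=\pm1$ with $s_jw_{n_j}(\lambda)\geq 1$. The $n_j$ are distinct multiples of $m$ in $[m,4Mm]$.

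The self-adjoint operator $K=\sum_j s_jW_{n_j}$ multiplies $\phi$ by a number which is at least $M$. By Cauchy--Schwarz,
$$M^2|\langle f,\phi\rangle|^2\leq|\langle Kf,\phi\rangle|^2\leq\|Kf\|_2^2=\langle K^2f,f\rangle.$$
Now (\ref{product}) gives
$$K^2=\sum_{i,j=1}^M s_is_j\left(W_{n_i+n_j}+W_{|n_i-n_j|}\right).$$
Of the $2M^2$ terms here, $M$ are equal to $W_0=2I$, and each of the others is $\pm W_n$ with $m\leq n\leq 8Mm$. Substituting this and dividing by $M^2$ proves the lemma. $\Box$

\section{Estimating the Size of Sets with Large Mass}

{\em Proof of Theorem~\ref{main}:} Since $|E|\geq1$, we may assume that $N$ is large in terms of the other parameters. We then have $\alpha\leq1/2$, because some matrix entry of $S_N$ is at least $d^{-N/2}$, and so (\ref{hypothesis}) gives $d^{-N/2}\leq Cd^{-\alpha N}$.

Set
$$f=\phi1_E,\qquad M=\lceil 3/\epsilon\rceil,\qquad m=\lfloor N/(8M)\rfloor\geq1,$$
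and note that $\langle f,\phi\rangle=\|f\|_2^2>\epsilon$. For $m\leq n\leq N$, H\"older's inequality and Lemma~\ref{propagator} give
$$|\langle W_nf,f\rangle|\leq\|W_n\|_{L^p\to L^q}\|f\|_p^2\leq Cd(N+1)\,d^{-\alpha m}\,|E|^{\frac{2-p}{p}}\,\|f\|_2^2.$$
As $8Mm\leq N$, we may insert this in Lemma~\ref{orthogonality}. Dividing by $\|f\|_2^2$, we get
$$\epsilon<\|f\|_2^2\leq\frac{2\epsilon}{3}+2Cd(N+1)\,d^{-\alpha m}\,|E|^{\frac{2-p}{p}}.$$
Finally $M\leq4/\epsilon$, so $m>\epsilon N/32-1$, and
$$|E|^{\frac{2-p}{p}}\geq\frac{\epsilon}{6Cd^2(N+1)}\,d^{\alpha\epsilon N/32}\gtrsim d^{\alpha\epsilon N/64}.$$
Raising both sides to the power $\frac{p}{2-p}$ completes the proof. $\Box$

\begin{thebibliography}{BLM}

\bibitem[BLM]{BLM}
S.~Brooks and E.~Le Masson, {\em $L^p$ norms of eigenfunctions on regular graphs and on the sphere}, arXiv:1710.10922.

\bibitem[BL]{BL}
S.~Brooks and E.~Lindenstrauss, {\em Non-localization of eigenfunctions on large regular graphs}, Israel J. Math. {\bf 193} (2013), 1--14; arXiv:0912.3239.

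\bibitem[GS]{GS}
S.~Ganguly and N.~Srivastava, {\em On non-localization of eigenvectors of high girth graphs}, arXiv:1803.08038.

\bibitem[IS]{IS}
H.~Iwaniec and P.~Sarnak, {\em $L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. (2) {\bf 141} (1995), 301--320.

\bibitem[Pe]{Pet}
C.~Peterson, {\em The discrete wave equation with applications to scattering theory and quantum chaos}, arXiv:2512.03015.

\bibitem[RS]{RS}
Z.~Rudnick and P.~Sarnak, {\em The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. {\bf 161} (1994), 195--213.

\end{thebibliography}

\end{document}
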